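# Transverse homoclinics to minimal closed geodesics: a short proof by chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras and Mazzucchelli proved that a closed geodesic which is minimal in the sense of Aubry–Mather theory becomes hyperbolic, with a transverse homoclinic, after a $C^\infty$-small perturbation of the metric. We give a short proof using only textbook results. The homoclinic is a limit of geodesic chords that leave and return to the closed geodesic at a prescribed small angle. The chords come from one finite-dimensional argument, which is the same for every fundamental group.

## 1. Introduction

A closed geodesic $\gamma$ of a closed Riemannian manifold $(M,g_0)$ is *minimal* if, for some closed non-exact 1-form $\sigma$, one period of $\gamma$ minimizes
$$
\mathcal A_\sigma(c)=\frac1T\int_0^T\Big(\tfrac12|\dot c|_{g_0}^2-\sigma(\dot c)\Big)\,dt
$$
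among all $W^{1,2}$ loops $c:[0,T]\to M$ and all $T>0$. We prove the following result, which is Theorem A of [CM].

**Theorem.** *Let $(M,g_0)$ be a closed Riemannian manifold of dimension at least two with a minimal closed geodesic $\gamma$. Every $C^\infty$-neighbourhood of $g_0$ contains a metric for which $\gamma$ is a hyperbolic closed geodesic with a transverse homoclinic.*

The metric we construct is conformal to $g_0$. In Section 7 we also deduce the generic existence of infinitely many closed geodesics when $b_1(M)>0$ [CM, Corollary B]. We do not discuss the variants for finite covers in [CM].

### Previous work

Contreras and Paternain [CP] proved the analogous statement for Tonelli Lagrangians perturbed by potentials, assuming $b_1(M)\ge2$. Bolotin [B2] obtained related results on homoclinics. The theorem itself is due to Contreras and Mazzucchelli, and theirs is the only proof I know. It has four parts.

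1. Mather's graph theorem and the Fathi–Siconolfi theorem on $C^1$ subsolutions show that $\gamma$ is simple and provide a non-negative Lagrangian.
2. Green bundles and Eberlein's criterion give hyperbolicity after a conformal perturbation.
3. A homoclinic is found by two separate constructions. If $\pi_1(M)\not\cong\mathbb Z$, one minimizes over a double coset and cuts corners. If $\pi_1(M)\cong\mathbb Z$, one uses min-max in a sequence of free loop spaces, relying on the topological lemmas of Bangert and Hingston [BH] and on Anosov's reparametrization theorem.
4. Transversality is quoted from a theorem of Petroll (see [BW, Proposition 2.4]).

### What is new

The main new step replaces both constructions in part 3. Minimality gives a closed form $\omega$ such that $\operatorname{length}(c)-\int_c\omega$ is non-negative on paths with ends on $\gamma$. This functional is not coercive, since running along $\gamma$ costs nothing. But
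$$
\operatorname{length}(c)-\lambda\int_c\omega,\qquad 0<\lambda<1,
$$
is coercive, and its critical points are geodesics meeting $\gamma$ at the angle $\arccos\lambda$ at both ends. Any nontrivial element of any $\pi_k(M,\gamma)$ produces such a chord, with a bound independent of $\lambda$. Letting $\lambda\to1$ gives the homoclinic.

Parts 1, 2 and 4 are replaced by short direct arguments. None of the results named in the list above is used, nor is any lemma of [CM].

Several ideas are borrowed. The first perturbation and the principle that bounded action forces convergence to $\gamma$ are as in [CM]. The topological input, that $M$ is not a homotopy circle, also underlies [BH] and [CM]. Finding chords from relative homotopy classes is a classical variant of the Lyusternik–Fet argument; see [A] for Tonelli systems. Obtaining homoclinics as limits of chords is familiar for equilibria of mechanical systems; see [B1] and compare [GGP]. Creating transversality by changing the curvature along a homoclinic is the idea of Donnay [D] and Petroll.

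### Tools

We use basic Riemannian geometry and the following three facts.

**(W)** If $\Gamma$ is a connected closed submanifold of a connected manifold $M$ and $\pi_k(M,\Gamma)$ is trivial for all $k\ge1$, then $\Gamma\hookrightarrow M$ is a homotopy equivalence. This is Whitehead's theorem [H, Theorem 4.5].

**(D)** Let $F$ be a continuous function on a finite-dimensional manifold. Suppose that $\{\delta\le F\le C\}$ is compact, and that $F$ is smooth near this set and has no critical point in it. Then $\{F\le C\}$ deformation retracts onto $\{F\le\delta\}$, keeping the latter fixed [Mi, Theorem 3.1].

**(S)** Let $\mathcal O$ be a hyperbolic periodic orbit of a smooth flow on a closed manifold $V$. The sets $W^s$ and $W^u$ of points tending to $\mathcal O$ as $t\to+\infty$ and $t\to-\infty$ are immersed submanifolds whose dimensions add up to $\dim V+1$. Every tangent vector to $W^s$ is a multiple of the flow direction plus a vector that tends to $0$ under the linearized flow as $t\to+\infty$. The same holds for $W^u$ as $t\to-\infty$. This is the stable manifold theorem [FH, Chapter 6].

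## 2. The perturbation

We may assume that $M$ is connected. Paths are piecewise smooth whenever we integrate along them, and $L_0$ denotes $g_0$-length.

A nonconstant loop $c$ run at constant speed $q$ has action $\frac12q^2-q\beta(c)$, where
$$
\beta(c)=\frac{1}{L_0(c)}\int_c\sigma .
$$
Let $r>0$ be the speed of $\gamma$. Varying this speed gives $\beta(\gamma)=r$. Comparing with other loops run at speed $r$ gives $\beta(c)\le r$. So the closed form $\omega=\sigma/r$ satisfies
$$
\int_c\omega\le L_0(c)\quad\text{for every loop }c,\text{ with equality for }\gamma. \tag{1}
$$
This is all we use of minimality. From now on $\gamma$ has unit speed and least period $\ell$.

*The image $\Gamma$ of $\gamma$ is an embedded circle.* Suppose that $\gamma(a)=\gamma(b)$ with $0<b-a<\ell$. The inequalities (1) for the loops $\gamma|_{[a,b]}$ and $\gamma|_{[b,a+\ell]}$ add up to an equality, so both are equalities. By (1), the loop $\gamma|_{[a,b]}$ is then shortest in its free homotopy class, so it has no corner. Thus $b-a$ is a period of $\gamma$, a contradiction.

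The function $1-\omega(\dot\gamma)$ has mean zero, so it is the derivative of a smooth function on $\Gamma$. Extend that function to $M$ and add its differential to $\omega$. This preserves (1) and gives
$$
\omega(\dot\gamma)\equiv1 .
$$
The inequality in (1) now also holds for paths with both ends on $\Gamma$, since such a path can be closed up by a forward arc of $\gamma$.

Choose a smooth function $f:M\to[0,1)$ that vanishes exactly on $\Gamma$ and whose Hessian is positive definite on the normal spaces of $\Gamma$. For example, take a small multiple of a function that equals $\operatorname{dist}(\cdot,\Gamma)^2$ near $\Gamma$ and is positive off $\Gamma$. Put
$$
g=(1-f)^{-2}g_0 .
$$
This metric can be taken arbitrarily $C^\infty$-close to $g_0$. It has the same 1-jet as $g_0$ along $\Gamma$, so $\gamma$ is still a unit-speed geodesic.

All metric notions now refer to $g$. Let $SM$ be the unit tangent bundle and $\mathcal O=\dot\gamma(\mathbb R)\subset SM$. Define the *excess* of a path $c$ of length $L(c)$ by
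$$
E(c)=L(c)-\int_c\omega .
$$
It is additive under concatenation. We have $L_0(c)=L(c)-\int_c f$, where $f$ is integrated with respect to arclength. Therefore
$$
E(c)\ge\int_c f\ge 0\qquad\text{if $c$ is a loop or has both ends on $\Gamma$.} \tag{2}
$$
Closing up an arbitrary path by a shortest geodesic, we get
$$
E(c)\ge\int_c f-D\qquad\text{for every path }c, \tag{3}
$$
where $D=(1+\max|\omega|)\operatorname{diam}M$.

A *chord* is a unit-speed geodesic segment that has both ends on $\Gamma$ and is not contained in $\Gamma$.

## 3. Geodesics near $\gamma$

**Lemma 1.** (a) *The closed geodesic $\gamma$ is hyperbolic.*

(b) *There is an open neighbourhood $U$ of $\mathcal O$ in $SM$ such that every chord has a velocity vector outside $U$.*

*Proof.* Let $Y$ be a smooth normal field along $\gamma|_{[a,b]}$ that vanishes at $a$ and $b$. Write $Y'$ for its covariant derivative, and set
$$
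c_s(t)=\exp_{\gamma(t)}(sY(t)),\qquad h(s)=L(c_s),\qquad \|Y\|^2=\int_a^b\big(|Y|^2+|Y'|^2\big)\,dt .
$$
Then $h'(0)=0$, and $h''(0)$ is the index form
$$
I(Y)=\int_a^b\big(|Y'|^2-\langle R(Y,\dot\gamma)\dot\gamma,Y\rangle\big)\,dt .
$$
Since $\omega$ is closed, $\int_{c_s}\omega=b-a=h(0)$. So (2) reads $h(s)-h(0)\ge\int_{c_s}f$. Comparing the terms of order $s^2$ gives
$$
I(Y)\ge\int_a^b\operatorname{Hess}f(Y,Y)\,dt\ge\mu\int_a^b|Y|^2\,dt
$$
for a constant $\mu>0$. Also $\int|Y'|^2\le I(Y)+K\int|Y|^2$, where $K$ bounds the curvature. Hence
$$
I(Y)\ge\kappa\|Y\|^2 \tag{4}
$$
with $\kappa>0$ independent of $Y$ and of $[a,b]$.

(a) If the linearized Poincaré map had an eigenvalue of modulus one, the real or imaginary part of an eigenvector would give a nonzero bounded normal Jacobi field $J$ along $\gamma:\mathbb R\to M$. Let $\psi_n(t)=\psi(t/n)$, where $\psi$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. Integration by parts and the Jacobi equation give $I(\psi_nJ)=\int(\psi_n')^2|J|^2$. So by (4),
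$$
\kappa\int_{-n}^n|J|^2\,dt\le\int_{\mathbb R}(\psi_n')^2|J|^2\,dt=O(1/n).
$$
This forces $J=0$, a contradiction.

(b) Let $\nu$ be the normal bundle of $\Gamma$. The speed of $c_s$ is $\Lambda(sY,sY')$, for a fixed function $\Lambda$ that is smooth near the zero section of $\nu\oplus\nu$. So $h''(s)$ is the integral of the fibrewise Hessian of $\Lambda$ at $(sY,sY')$, evaluated on $(Y,Y')$. This Hessian is continuous and $\Gamma$ is compact. Hence there is $\varepsilon>0$, independent of $[a,b]$, such that $\sup(|Y|+|Y'|)<\varepsilon$ implies
$$
h''(s)\ge h''(0)-\tfrac\kappa2\|Y\|^2\ge\tfrac\kappa2\|Y\|^2\qquad(0\le s\le1).
$$
If moreover $c_1$ is a reparametrized geodesic, then $h'(1)=0=h'(0)$, and so $Y=0$.

Now take a small neighbourhood $U$ of $\mathcal O$. If the velocity of a curve stays in $U$, its nearest-point projection to $\Gamma$ moves forward with speed close to $1$. The curve can therefore be reparametrized as $\exp_{\gamma(t)}Y(t)$. The pair $(Y,Y')$ is a continuous function of the velocity and vanishes on $\mathcal O$, so $\sup(|Y|+|Y'|)<\varepsilon$ if $U$ is small enough. For a chord, $Y$ would vanish at both ends, and hence identically. This is impossible. ∎

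## 4. Chords with a prescribed angle

**Lemma 2.** *There is a constant $C$ such that, for every $\lambda\in[\frac12,1)$, some chord $c$ satisfies $E(c)\le2C$ and $\langle\dot c,\dot\gamma\rangle=\lambda$ at both ends.*

*Proof.* **A family of paths.** Since $m=\dim M\ge2$ and $H_m(M;\mathbb Z/2)\ne0$, the manifold $M$ is not homotopy equivalent to a circle. By (W), some $\pi_k(M,\Gamma)$ with $k\ge1$ has a nontrivial element. Let $Q=[0,1]^{k-1}$; if $k=1$, this is a point and $\partial Q=\emptyset$. A representative $Q\times[0,1]\to M$ of the element is a continuous family of paths $c_z:[0,1]\to M$, $z\in Q$, such that

- every $c_z$ has both ends on $\Gamma$;
- $c_z$ is constant for $z\in\partial Q$.

This family cannot be deformed into $\Gamma$ through families with these two properties. Otherwise the sides and top of the homotopy would form a $k$-disc in $\Gamma$ homotopic to the representative relative to its boundary, and the element would be trivial.

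Let $\iota$ be the injectivity radius of $M$. Let $X_N$ be the space of paths $c:[0,1]\to M$ with ends on $\Gamma$ whose restriction to each $[\frac iN,\frac{i+1}N]$ is a possibly constant geodesic of length less than $\iota$. The vertices $x_i=c(i/N)$ identify $X_N$ with an open subset of $\Gamma\times M^{N-1}\times\Gamma$. Put
$$
e(c)=\Big(\int_0^1|\dot c|^2\,dt\Big)^{1/2}=\Big(N\sum_i \operatorname{dist}(x_i,x_{i+1})^2\Big)^{1/2}\ \ge\ L(c).
$$
Deforming each $c_z$ to a fine inscribed geodesic polygon, we may assume that the family lies in some $X_{N_0}$. It then lies in $X_N$ for every multiple $N$ of $N_0$. Set
$$
C=1+\max_{z\in Q}\Big(e(c_z)+\Big|\int_{c_z}\omega\Big|\Big).
$$
This constant depends on neither $N$ nor $\lambda$.

**A critical point.** Fix $\lambda\in[\frac12,1)$ and define $F:X_N\to\mathbb R$ by
$$
F(c)=e(c)-\lambda\int_c\omega\ \ge\ (1-\lambda)\,e(c)+\lambda E(c). \tag{5}
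$$
By (2), both terms on the right are non-negative. So $F$ vanishes on constant paths and is positive and smooth elsewhere. Our family lies in $\{F\le C\}$, and on this set
$$
\operatorname{dist}(x_i,x_{i+1})\le \frac{e(c)}{\sqrt N}\le\frac{C}{(1-\lambda)\sqrt N}.
$$
Choose a multiple $N$ of $N_0$ for which the right side is at most $\iota/2$. Then $\{F\le C\}$ is compact.

Paths in $\{F\le\delta\}$ have length at most $\delta/(1-\lambda)$. For small $\delta\in(0,C)$ they therefore lie in a tubular neighbourhood of $\Gamma$. If $F$ had no critical point in $\{\delta\le F\le C\}$, then (D) would deform our family into $\{F\le\delta\}$, fixing the constant paths. Retracting the tubular neighbourhood would then deform the family into $\Gamma$, which is impossible.

So $F$ has a nonconstant critical point $c$ with $F(c)\le C$. By (5), $E(c)\le C/\lambda\le 2C$.

**The angle.** Move the vertices of $c$ with velocities $\xi_0,\dots,\xi_N$, where $\xi_0$ and $\xi_N$ are tangent to $\Gamma$. Since $\omega$ is closed, the first variation formula gives
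$$
0=\frac1{e(c)}\Big(\langle\dot c(1),\xi_N\rangle-\langle\dot c(0),\xi_0\rangle-\sum_{0<i<N}\langle\Delta_i,\xi_i\rangle\Big)-\lambda\big(\omega(\xi_N)-\omega(\xi_0)\big),
$$
where $\Delta_i$ is the jump of $\dot c$ at time $i/N$. Varying the interior vertices shows that all $\Delta_i$ vanish, so $c$ is a geodesic of speed $e(c)$. Varying the ends and using $\omega(\dot\gamma)=1$ gives $\langle\dot c/e(c),\dot\gamma\rangle=\lambda$ at both ends. In particular $c$ is not tangent to $\Gamma$ there. Parametrized by arclength, it is the required chord. ∎

## 5. The homoclinic

**Lemma 3.** *There is a unit-speed geodesic $\zeta:\mathbb R\to M$ with $\dot\zeta(0)\notin\mathcal O$ and $\dot\zeta(t)\to\mathcal O$ as $t\to\pm\infty$.*

*Proof.* Let $c_n:[a_n,b_n]\to M$ be the chords given by Lemma 2 for a sequence $\lambda_n\to1$. By Lemma 1(b), we can shift time so that $0\in[a_n,b_n]$ and $\dot c_n(0)\notin U$. After passing to a subsequence, $\dot c_n(0)\to v\notin U$. Let $\zeta$ be the geodesic with $\dot\zeta(0)=v$.

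Since $\lambda_n\to1$, the end velocities $\dot c_n(a_n)$ and $\dot c_n(b_n)$ tend to $\mathcal O$. If a subsequence of $b_n$ had a finite limit $b$, then $\dot\zeta(b)\in\mathcal O$ and so $v\in\mathcal O$, which is false. Thus $b_n\to\infty$, and likewise $a_n\to-\infty$.

Fix $a<b$. For large $n$, apply (3) to the two pieces of $c_n$ outside $[a,b]$. This gives $E(c_n|_{[a,b]})\le2C+2D$, and in the limit
$$
E(\zeta|_{[a,b]})\le 2C+2D\qquad\text{for all }a<b. \tag{6}
$$
By (3) again, $\int_{\mathbb R}f(\zeta(t))\,dt<\infty$.

Let $\eta$ be any geodesic obtained as a limit of translates $\zeta(t_j+\cdot)$ with $|t_j|\to\infty$. The integral of $f\circ\eta$ over each bounded interval is zero. So $\eta$ lies in $\Gamma$, and it runs along $\gamma$ either forwards or backwards. It also inherits the bound (6), whereas a backward arc of length $T$ has excess $2T$. Hence $\dot\eta(0)\in\mathcal O$. As $SM$ is compact, this proves that $\dot\zeta(t)\to\mathcal O$ as $t\to\pm\infty$. ∎

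## 6. Transversality

**Lemma 4.** *There is a smooth function $\varphi$, vanishing near $\Gamma$, such that $\zeta$ is a transverse homoclinic to $\gamma$ for the metric $g_s=e^{2s\varphi}g$, for all but countably many $s\in\mathbb R$.*

*Proof.* **Choice of $\varphi$.** By Lemma 3, $\zeta$ is not periodic, and so it is not contained in $\Gamma$. Suppose that $\zeta(t)=\zeta(t')$ with $t\neq t'$. The two velocities are not equal, since $\zeta$ is not periodic. They are not opposite, since then $\zeta(t+u)=\zeta(t'-u)$ for all $u$, and $\dot\zeta$ would vanish at $(t+t')/2$. So they are linearly independent. Such pairs $(t,t')$ are therefore isolated, hence countable.

After a time shift we may thus assume that $p=\zeta(0)$ is not on $\Gamma$ and is visited by $\zeta$ only once. Choose $a>0$ so that $\zeta$ embeds $[-a,a]$ as an arc $A$. The set $\Gamma\cup\zeta(\{|t|\ge a\})$ misses $p$, and it is compact because $\zeta(t)\to\Gamma$ as $|t|\to\infty$. Take a small ball around $p$ that misses this set and on which $\operatorname{dist}(\cdot,A)^2$ is smooth. Let $\chi\ge0$ be a smooth function supported in this ball with $\chi(p)>0$, and put
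$$
\varphi=\tfrac12\,\chi\,\operatorname{dist}(\cdot,A)^2,\qquad w(t)=\chi(\zeta(t)).
$$
The function $w$ is non-negative and compactly supported, and $w(0)>0$.

The metric $g_s$ equals $g$ near $\Gamma$ and has the same 1-jet as $g$ along $\zeta$. So for every $s$, the geodesic $\gamma$ is still hyperbolic, $\zeta$ is still a homoclinic to it, and covariant differentiation along $\zeta$ is unchanged.

At $\zeta(t)$, the Hessian of $\varphi$ is $w(t)$ times the orthogonal projection onto $\dot\zeta(t)^\perp$. By the formula for curvature under a conformal change, the Jacobi equation of $g_s$ for normal fields along $\zeta$ is
$$
J''+R(J,\dot\zeta)\dot\zeta=s\,wJ, \tag{7}
$$
where $R$ is the curvature tensor of $g$.

**The bad parameters are eigenvalues.** Call $s$ *bad* if the manifolds $W^s$ and $W^u$ of $\mathcal O$ for the metric $g_s$ are not transverse at $\dot\zeta(0)$ in the unit tangent bundle. By the dimension count in (S), their tangent spaces then share a 2-plane.

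Tangent vectors to the unit tangent bundle at $\dot\zeta(0)$ correspond to Jacobi fields $\alpha\dot\zeta+J$, with $\alpha$ constant and $J$ normal. So the shared 2-plane contains a nonzero normal solution $J_s$ of (7). By (S), the normal part of a Jacobi field tangent to the stable manifold tends to $0$, together with its derivative, as $t\to+\infty$. The same holds for the unstable manifold as $t\to-\infty$. Hence $J_s,J_s'\to0$ as $t\to\pm\infty$.

Let $s_1\ne s_2$ be bad. By (7) and the symmetry of $R(\cdot,\dot\zeta)\dot\zeta$,
$$
(s_1-s_2)\int_{\mathbb R}w\,\langle J_{s_1},J_{s_2}\rangle\,dt
=\Big[\langle J_{s_1}',J_{s_2}\rangle-\langle J_{s_1},J_{s_2}'\rangle\Big]_{-\infty}^{+\infty}=0 .
$$
So the fields $\sqrt w\,J_s$, for bad $s$, are pairwise orthogonal in the separable Hilbert space of $L^2$ fields along $\zeta$. They are nonzero, because a nonzero solution of (7) cannot vanish on an interval. Hence only countably many $s$ are bad. ∎

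**Proof of the Theorem.** Given a $C^\infty$-open neighbourhood of $g_0$, choose $f$ so that $g$ lies in it. By Lemmas 1(a) and 3, $\gamma$ is hyperbolic for $g$ and has a homoclinic $\zeta$. By Lemma 4, there are arbitrarily small $s$ for which $\zeta$ is a transverse homoclinic to the hyperbolic closed geodesic $\gamma$ of $g_s$. For small $s$, the metric $g_s$ lies in the given neighbourhood. ∎

## 7. Closed geodesics of generic metrics

**Corollary** ([CM, Corollary B]). *Let $M$ be a closed manifold of dimension at least two with $b_1(M)>0$, and let $2\le k\le\infty$. In the space $\mathcal G$ of smooth metrics with the $C^k$ topology, an open dense set of metrics have prime closed geodesics of arbitrarily large length.*

As in [CM], we combine the Theorem with a dichotomy of Mañé [Ma, Theorem F]. The case we need has a short direct proof, which is included below.

*Proof.* Let $\mathcal H\subset\mathcal G$ be the set of metrics having a hyperbolic closed geodesic with a transverse homoclinic. It is open, because transverse homoclinics persist under $C^1$-small perturbations of a vector field. By the Birkhoff–Smale theorem [FH, Theorem 6.5.2], each metric in $\mathcal H$ has a horseshoe, and hence prime closed geodesics of arbitrarily large length.

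Suppose that the prime closed geodesics of a metric $g_0$ have bounded length. Fix a closed non-exact 1-form $\sigma$, define $\beta$ as in Section 2, and let $r=\sup_c\beta(c)\in(0,\infty)$. If $\beta(c)>0$, a shortest loop freely homotopic to $c$ is an iterate of a prime closed geodesic $\eta$ with $\beta(\eta)\ge\beta(c)$. So $r=\lim\beta(\eta_n)$ for some prime closed geodesics $\eta_n$.

Their lengths are bounded above by assumption and below by the injectivity radius. A subsequence therefore converges to a closed geodesic $\gamma$ with $\beta(\gamma)=r$. Thus (1) holds with $\omega=\sigma/r$, and the proof of the Theorem gives $g_0\in\overline{\mathcal H}$.

The open dense set $\mathcal H\cup(\mathcal G\setminus\overline{\mathcal H})$ therefore has the required property. ∎
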